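\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Quenched limits of randomly trapped random walks]{Quenched limits and domains of attraction for randomly trapped random walks on $\ZZ^d$}
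\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the clock process of a randomly trapped random walk on $\ZZ^d$, $d\ge2$, has an annealed scaling limit if and only if it has one in almost every environment, and that this happens exactly when one explicit function is regularly varying. No moment condition is imposed on the steps or on the waiting times. This proves a conjecture of \v{C}ern\'y and Wassmer in all dimensions $d\ge2$ and strengthens their classification theorem. On $\ZZ$, among skeletons with slowly varying escape probability, we characterize those for which the conjecture holds by a series condition on the intersection of two independent ranges.
\end{abstract}
\maketitle

\section{Introduction}

Randomly trapped random walks (RTRWs) were introduced in \cite{BCCR15} as a common framework for trap models, among them the continuous-time random walk and the symmetric Bouchaud trap model. \v{C}ern\'y and Wassmer \cite{CW15} classified their annealed scaling limits on $\ZZ^d$, $d\ge2$. A non-trivial limit of the clock process is linear or a stable subordinator, and for centred steps of finite range a non-trivial limit of the walk is Brownian motion or the Fractional Kinetics process. This leaves two questions. Which environments produce a limit? And does annealed convergence always imply quenched convergence, as conjectured in \cite[Section~1]{CW15}? We answer both.

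We first describe the model; details are in Section~\ref{s:setting}. The \emph{skeleton} $Y$ is a random walk on $\ZZ^d$ started at $0$, with step distribution $\nu\ne\delta_0$. The \emph{environment} $\pi=(\pi_x)_{x\in\ZZ^d}$ is an i.i.d.\ family of probability measures on $(0,\infty)$, independent of $Y$. The RTRW $X$ follows the path of $Y$, and each visit to $x$ lasts an independent $\pi_x$-distributed time. The \emph{clock} $S(n)$ is the time taken by the first $n$ steps. We write $P$ for the law of $Y$, $P^\pi$ for the quenched law (given $\pi$), and $\PP$ for the annealed law. For a sequence $a_N\to\infty$, set
\[
S_N(t)=S(\fl{Nt})/a_N .
\]
The classification in \cite{CW15} is proved under the following hypothesis.

\begin{assumption}\label{a:A}
The escape probability $r_n=P[Y(k)\ne0,\ k=1,\dots,n]$ is slowly varying.
\end{assumption}

By \cite{KS63}, it holds if $d\ge2$ and $Y$ is \emph{genuinely $d$-dimensional}, meaning that the support of $\nu$ generates a group of rank $d$.

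Let $\hat\pi_x$ be the Laplace transform of $\pi_x$, and let $q(\lambda)=1-\hat\pi_0(\lambda)$. For real $N\ge1$ and $\lambda>0$ define
\begin{equation}\label{e:Phi}
G_N=\sum_{k\ge0}\Big(1-\frac1N\Big)^kP[Y(k)=0],\qquad
\Phi(N,\lambda)=N\,\EE\Big[\frac{q(\lambda)}{1+(G_N-1)q(\lambda)}\Big].
\end{equation}
For $a>0$ let $\cN(a)$ be the unique solution $N$ of $\Phi(N,1/a)=1$. It measures the number of steps made in time $a$. For $\alpha\in(0,1]$ and $c>0$, let $V=V_{\alpha,c}$ be the subordinator with Laplace exponent $c\lambda^\alpha$. In particular $V_{1,c}(t)=ct$.

\begin{theorem}\label{t:clock}
Let $Y$ be genuinely $d$-dimensional, $d\ge2$, and let $a_N\to\infty$. The following are equivalent.
\begin{enumerate}[(i)]
\item For some $t>0$, $S_N(t)$ converges in $\PP$-distribution to a finite random variable that is not a.s.\ zero.
\item There are $\alpha\in(0,1]$ and $c>0$ such that $\cN$ is regularly varying at infinity with index $\alpha$, and $N/\cN(a_N)\to c$.
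\item There are $\alpha\in(0,1]$ and $c>0$ such that, for almost every $\pi$, $S_N$ converges to $V_{\alpha,c}$ in $P^\pi$-distribution in the Skorohod $M_1$-topology.
\end{enumerate}
The constants in (ii) and (iii) agree, and $a_N$ is regularly varying with index $1/\alpha$.
\end{theorem}

To treat the walk itself we only need the skeleton to have a scaling limit.

\begin{assumption}\label{a:B}
For some $b_N\to\infty$, $Y(N)/b_N$ converges in distribution to a random vector that is not a.s.\ zero.
\end{assumption}

By the theorems of Skorohod \cite[Chapter~16]{K02} and Lamperti \cite{L62}, $Y_N(t)=Y(\fl{Nt})/b_N$ then converges in the $J_1$-topology to a L\'evy process $Z$, self-similar with some index $H>0$, and $b_N$ is regularly varying with index $H$. Put $X_N(t)=X(a_Nt)/b_N$.

\begin{theorem}\label{t:walk}
In the setting of Theorem~\ref{t:clock}, suppose that Assumption~\ref{a:B} holds. Then (i)--(iii) are equivalent to each of the following.
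\begin{enumerate}[(i)]
\setcounter{enumi}{3}
\item $X_N$ converges in $\PP$-distribution in the $J_1$-topology to a process that is not a.s.\ identically zero.
\item There are $\alpha\in(0,1]$ and $c>0$ such that, for almost every $\pi$, $X_N$ converges in $P^\pi$-distribution in the $J_1$-topology to $Z\circ V_{\alpha,c}^{-1}$, with $Z$ and $V_{\alpha,c}$ independent.
\end{enumerate}
\end{theorem}

For centred steps of finite variance, the limit in (v) is Brownian motion if $\alpha=1$ and the Fractional Kinetics process if $\alpha<1$.

Both theorems are consequences of a result that is valid in every dimension. Let $R_N$ and $R_N'$ be independent copies of the range of $Y$ up to an independent geometric time of mean $N$, and set
\[
v_N=\frac{E|R_N\cap R_N'|}{E|R_N|}.
\]
The property of the skeleton that decides the conjecture is
\begin{equation}\tag{Q}\label{e:Q}
\sum_{k\ge0}\exp\{-\eps/v_{2^k}\}<\infty\qquad\text{for every }\eps>0.
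\end{equation}
We say that (iii) or (v) holds \emph{in probability} if every subsequence has a further subsequence along which it holds.

\begin{theorem}\label{t:general}
Let $d\ge1$ and suppose that Assumption~\ref{a:A} holds.
\begin{enumerate}[(a)]
\item Statements (i) and (ii) are equivalent, and they imply that $S_N$ converges to $V_{\alpha,c}$ in $\PP$-distribution in the $M_1$-topology. Under Assumption~\ref{a:B} they are also equivalent to (iv).
\item If \eqref{e:Q} holds, then (ii) implies (iii) and, under Assumption~\ref{a:B}, (v). If $v_N\to0$, the same conclusions hold in probability.
\item Let $\pi_x=\delta_{\tau_x}$, where the $\tau_x$ are i.i.d.\ positive $\alpha$-stable variables, $0<\alpha<1$. Then (ii) holds for a suitable sequence $a_N$. If \eqref{e:Q} fails, then (iii) fails. If $v_N\not\to0$, then (iii) fails even in probability.
\end{enumerate}
\end{theorem}

Thus, under Assumption~\ref{a:A}, annealed convergence implies almost sure quenched convergence for all laws of the environment if and only if \eqref{e:Q} holds. In dimension two and higher this is always so.

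\begin{proposition}\label{p:v}
If $Y$ is genuinely $d$-dimensional, $d\ge2$, then there is $C=C(\nu)$ such that $v_N\le C(\log N)^{-1/2}$ for all $N\ge2$.
\end{proposition}

We add some comments on these statements. If $Y$ is transient and $\hat\tau$ is the total time that $X$ spends at the origin, then \eqref{e:kappa} below gives $\cN(a)\sim G_\infty/(1-\EE e^{-\hat\tau/a})$. So the clock has a limit precisely when $\hat\tau$ is in the domain of attraction of a positive stable law or is relatively stable. On $\ZZ$ there are transient skeletons for which quenched convergence holds in probability but not almost surely (Example~\ref{x:loglog}). Assumption~\ref{a:A} cannot be weakened in Theorem~\ref{t:general}(a) (Remark~\ref{r:A}). When \eqref{e:Q} fails, we do not determine all the individual environment laws for which (iii) still holds.

We now discuss earlier work. The convergence criteria in \cite[Theorems~1.3 and~1.4]{CW15} are annealed and are only shown to be sufficient. Almost sure convergence for the Bouchaud trap model with simple random walk skeleton, $d\ge2$, is due to \cite{BCM06,BC07}, by coarse graining. Other methods, which cover the asymmetric model, appear in \cite{M11} for $d\ge5$ and in \cite{GS13}. It is suggested in \cite{CW15} that the method of \cite{M11} should extend to RTRWs when $d\ge5$.

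The closest result for general skeletons is that of Fontes and Mathieu \cite[Section~6]{FM14}. For exponential waiting times with regularly varying means, they prove convergence of the age process in probability with respect to the environment, under a fixed-time analogue of the condition $v_N\to0$. They point out that some such condition is needed, because of the biased walk on $\ZZ$, and they leave its validity for general recurrent planar walks open.

The passage from annealed to quenched convergence by a martingale decomposition and geometric subsequences goes back to Bolthausen and Sznitman \cite{BS02}. It was combined with exponential inequalities in \cite{GPS14}, for planar walks in square-integrable scenery. We follow this scheme. The main new ingredients are an estimate on the level sets of the Green function (Lemma~\ref{l:level}), a matching lower bound on the deviation probabilities, and Proposition~\ref{p:v}. Condition \eqref{e:Q} has the same form as Prokhorov's criterion for the strong law of large numbers \cite{P59}.

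The paper is organized as follows. Section~\ref{s:setting} fixes the notation. Section~\ref{s:annealed} derives the annealed criterion, and Section~\ref{s:quenched} proves Theorems~\ref{t:clock} and~\ref{t:walk} together with parts (a) and (b) of Theorem~\ref{t:general}. Part (c) is proved in Section~\ref{s:nec}. Section~\ref{s:conc} proves the concentration inequality used in Section~\ref{s:quenched}. The estimates on the skeleton, including Proposition~\ref{p:v}, are in Appendix~\ref{s:app}.

\section{Setting and notation}\label{s:setting}

For an interval $I$ of integers let $L(x,I)=|\{k\in I:Y(k)=x\}|$, and let $L(x,n)=L(x,[0,n))$. Given $\pi$, let $(\tau_x^i)_{x\in\ZZ^d,i\ge1}$ be independent of each other and of $Y$, with $\tau_x^i$ of law $\pi_x$. Then
\[
S(n)=\sum_x\sum_{i=1}^{L(x,n)}\tau_x^i,\qquad \sigma(t)=\max\{n:S(n)\le t\},\qquad X(t)=Y(\sigma(t)).
\]
The range of $Y$ is infinite and the $\tau_x^1$ are i.i.d.\ under $\PP$, so $S(n)\to\infty$ a.s. We write $D^d$ for the space of c\`adl\`ag functions $[0,\infty)\to\RR^d$, and $\Rightarrow$ for convergence in distribution.

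For real $N\ge1$ let $T_N$ be independent of everything else, with $P[T_N>k]=(1-1/N)^k$ for $k\ge0$. Thus $R_N=\{Y(k):k<T_N\}$. Define
\[
g_N(x)=E[L(x,T_N)],\qquad h_N(x)=P[x\in R_N],\qquad \rho_N=E|R_N|.
\]
By the Markov property and the lack of memory of $T_N$, given $x\in R_N$ the variable $L(x,T_N)$ is geometric on $\{1,2,\dots\}$ with mean $g_N(0)=G_N$. Since $\sum_xg_N(x)=N$, we get
\begin{equation}\label{e:basic}
h_N=\frac{g_N}{G_N},\qquad \rho_N=\frac N{G_N},\qquad v_N=\frac1{\rho_N}\sum_xh_N(x)^2=\frac{\|g_N\|_2^2}{NG_N}.
\end{equation}
Note that $\rho_N\to\infty$ and $v_N\le v_1=1$. By time reversal, $\rho_N=\sum_k(1-1/N)^kr_k$, where $r_0=1$. Karamata's Tauberian theorem therefore shows that Assumption~\ref{a:A} is equivalent to the slow variation of $G_N$.

The generating function of the geometric law gives, for $q\in[0,1]$,
\begin{equation}\label{e:kappa}
E\big[1-(1-q)^{L(x,T_N)}\big]=h_N(x)\,\kappa_N(q),\qquad \kappa_N(q):=\frac{G_Nq}{1+(G_N-1)q}.
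\end{equation}
We have $q\le\kappa_N(q)\le1$ and $\kappa_N(q)\ge\frac12(1\wedge G_Nq)$. Summing \eqref{e:kappa} over $x$ yields
\begin{equation}\label{e:Phi2}
\Phi(N,\lambda)=\rho_N\,\EE[\kappa_N(q(\lambda))]=\EE\Big[\sum_x\big(1-\hat\pi_x(\lambda)^{L(x,T_N)}\big)\Big].
\end{equation}
Hence $\Phi$ is continuous and strictly increasing in $N$, with $\Phi(1,\lambda)<1$ and $\Phi(N,\lambda)\ge\rho_N\EE[q(\lambda)]\to\infty$. It is increasing and concave in $\lambda$, and tends to $0$ with $\lambda$. So $\cN$ is well defined, increasing and unbounded.

To return to deterministic times we use that $P[T_N\ge\fl{Nt}]\ge4^{-t}$ for $N\ge2$. Thus, if $f_n=f_n(Y)\ge0$ is non-decreasing in $n$,
\begin{equation}\label{e:det}
E[f_{\fl{Nt}}]\le4^t\,E[f_{T_N}].
\end{equation}

\begin{lemma}\label{l:Phi}
Let Assumption~\ref{a:A} hold. If $N\to\infty$ and $M/N\to u\in(0,\infty)$, then $\Phi(M,\lambda)/\Phi(N,\lambda)\to u$ uniformly in $\lambda>0$. Moreover, for any $\lambda_N>0$ and $c\in(0,\infty)$, we have $\Phi(N,\lambda_N)\to c$ if and only if $N/\cN(1/\lambda_N)\to c$.
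\end{lemma}

\begin{proof}
By \eqref{e:Phi}, the ratio of $\Phi(M,\lambda)/M$ to $\Phi(N,\lambda)/N$ lies between $1$ and $G_N/G_M$. This gives the first claim, and the `if' part follows on comparing $N$ with $\cN(1/\lambda_N)$. Conversely, if $\Phi(N,\lambda_N)\to c$, then $\Phi(uN,\lambda_N)\to uc$. So for large $N$, $\cN(1/\lambda_N)>uN$ if $uc<1$, and $\cN(1/\lambda_N)<uN$ if $uc>1$.
\end{proof}

\section{The annealed criterion}\label{s:annealed}

Assumption~\ref{a:A} is in force throughout this section. Fix $0=t_0<\dots<t_m$ and $\lambda_1,\dots,\lambda_m>0$. Put $\Lambda=\max_j\lambda_j$, $I_j=[\fl{Nt_{j-1}},\fl{Nt_j})$ and
\[
W_N=\exp\Big\{-\sum_{j=1}^m\lambda_j\big(S_N(t_j)-S_N(t_{j-1})\big)\Big\}.
\]
Averaging over the waiting times gives
\begin{equation}\label{e:W}
E^\pi[W_N\mid Y]=\prod_xw_x,\qquad w_x:=\prod_{j=1}^m\hat\pi_x(\lambda_j/a_N)^{L(x,I_j)}\ \ge\ \hat\pi_x(\Lambda/a_N)^{L(x,\fl{Nt_m})}.
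\end{equation}

\begin{proposition}\label{p:ann}
Suppose that $\Phi(N,\lambda_j/a_N)\to\phi_j\in[0,\infty)$ for all $j$, along some sequence of $N$. Then, along this sequence,
\[
\EE[W_N\mid Y]\to\exp\Big\{-\sum_j(t_j-t_{j-1})\phi_j\Big\}\quad\text{in probability.}
\]
If $m=1$, this also holds for $\phi_1=\infty$.
\end{proposition}

We postpone the proof and first draw the consequences.

\begin{lemma}\label{l:rv}
Suppose that $\Phi(N,\lambda/a_N)\to\phi(\lambda)\in(0,\infty)$ for every $\lambda>0$, and that $\phi$ is not constant. Then (ii) holds. Conversely, (ii) implies that $\Phi(N,\lambda/a_N)\to c\lambda^\alpha$ for every $\lambda>0$, and that $a_N$ is regularly varying with index $1/\alpha$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:Phi}, $\cN(a_Ny)/N\to1/\phi(1/y)$ for every $y>0$. A monotone function $\cN$ for which $\cN(a_Ny)/N$ has a positive finite limit for all $y>0$ is regularly varying, and the limit is a multiple of the corresponding power of $y$ \cite[Section~VIII.8, Lemma~3]{F71}. Hence $\phi(\lambda)=c\lambda^\alpha$, where $\alpha$ is the index of $\cN$. As $\phi$ is non-decreasing, concave and non-constant, $\alpha\in(0,1]$. Conversely, (ii) gives $N/\cN(a_N/\lambda)\to c\lambda^\alpha$, so Lemma~\ref{l:Phi} applies. It also gives $a_N\sim\cN^{-1}(N/c)$, which is regularly varying with index $1/\alpha$.
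\end{proof}

\begin{lemma}\label{l:necessary}
Statement (i) implies (ii). Under Assumption~\ref{a:B}, (iv) implies (ii).
\end{lemma}

\begin{proof}
Fix $\lambda>0$, and pass to a subsequence along which $\Phi(N,\lambda/a_N)\to\phi\in[0,\infty]$. By Lemma~\ref{l:rv} it suffices to show that $\phi$ is positive, finite, independent of the subsequence, and not constant in $\lambda$.

If $S_N(t)\Rightarrow\mathcal S$ as in (i), Proposition~\ref{p:ann} gives $e^{-t\phi}=Ee^{-\lambda\mathcal S}$, and all these properties follow.

Suppose now that $X_N\Rightarrow\cX$ as in (iv). Let $\eta$ be an independent exponential variable of rate $\lambda$, and let $\zeta=\sigma(a_N\eta)$. By Proposition~\ref{p:ann},
\[
\PP\big[\zeta\ge\fl{Nt}\mid Y\big]=\EE\big[e^{-\lambda S_N(t)}\mid Y\big]\to e^{-t\phi}\quad\text{in probability, for every }t>0.
\]
Thus $(Y_N,\zeta/N)\Rightarrow(Z,\zeta_\infty)$, where $\zeta_\infty\in[0,\infty]$ is exponential of rate $\phi$ and independent of $Z$. Moreover $Y_N(\zeta/N)=X_N(\eta)\Rightarrow\cX(\eta)$.

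If $\phi=0$, then $\sup_{t\le\eta}|X_N(t)|=\sup_{u\le\zeta/N}|Y_N(u)|$ tends to infinity in probability, because $Z$ is a.s.\ unbounded. This contradicts the tightness of $X_N$. If $\phi=\infty$, then $\cX(\eta)=0$ a.s., so $\cX\equiv0$ by right-continuity, contrary to (iv). Hence $0<\phi<\infty$. Writing $Ee^{i\theta\cdot Z(t)}=e^{-t\Psi(\theta)}$, we obtain
\[
E\,e^{i\theta\cdot\cX(\eta)}=\frac{\phi}{\phi+\Psi(\theta)}.
\]
For $\theta$ with $\Psi(\theta)\ne0$ this determines $\phi$. Since $\cX(0)=0$, the left-hand side tends to $1$ as $\lambda\to\infty$, so $\phi$ is not constant.
\end{proof}

Proposition~\ref{p:ann} rests on a law of large numbers that is uniform in the Laplace variable. Its proof extends the second moment argument of \cite{DE51} for the range. For $\lambda>0$ let
\[
\chi^\lambda(n)=\EE[1-\hat\pi_0(\lambda)^n],\qquad \Gamma^\lambda(I)=\sum_x\chi^\lambda(L(x,I)).
\]

\begin{lemma}\label{l:lln}
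Let $\lambda=\lambda_N>0$ be arbitrary, and write $\Phi_N=\Phi(N,\lambda_N)$. If $I=I_N$ are intervals with $|I|/N\to t\in(0,\infty)$, then $\Gamma^\lambda(I)/\Phi_N\to t$ in $L^2$. Moreover,
\begin{equation}\label{e:small}
E\sum_x\chi^\lambda(L(x,\fl{Nt}))^2\le20\cdot4^t\,\Phi_N^2/\rho_N\qquad(N\ge2).
\end{equation}
\end{lemma}

\begin{proof}
We drop the superscript $\lambda$. By stationarity we may take $I=[0,n)$. Let $\Gamma_k=\Gamma([0,k))$, $\gamma_k=\Gamma_{k+1}-\Gamma_k$ and $d_k=E\gamma_k$, and consider the measure $m_N=\Phi_N^{-1}\sum_kd_k\delta_{k/N}$. By \eqref{e:Phi2}, $\sum_k(1-1/M)^kd_k=\Phi(M,\lambda)$. Taking $1-1/M=e^{-u/N}$ and using Lemma~\ref{l:Phi}, we see that the Laplace transform of $m_N$ at $u>0$ tends to $1/u$. By the continuity theorem, $m_N$ converges vaguely to Lebesgue measure on $[0,\infty)$. In particular $E\Gamma_n/\Phi_N\to t$.

The function $\chi$ is increasing and concave with $\chi(0)=0$. Therefore $0\le\gamma_k\le\chi(1)$ and $\Gamma_n-\Gamma_{k+1}\le\Gamma([k+1,n))$. The last variable is independent of $\gamma_k$ and has the law of $\Gamma_{n-k-1}$. Hence
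\begin{equation}\label{e:second}
E\Gamma_n^2=E\sum_{k<n}\big(\gamma_k^2+2\gamma_k(\Gamma_n-\Gamma_{k+1})\big)\le\chi(1)\,E\Gamma_n+2\sum_{j+k<n}d_jd_k .
\end{equation}
Since $q\le\kappa_N(q)$, we have $\chi(1)\le\Phi_N/\rho_N=o(\Phi_N)$. The last sum, divided by $\Phi_N^2$, tends to the area $t^2/2$ of a triangle. Thus $\limsup E\Gamma_n^2/\Phi_N^2\le t^2$, which proves the first claim.

For \eqref{e:small}, observe that
\[
\chi(n)\le\EE[1\wedge nq(\lambda)]\le(1+n/G_N)\,\EE[1\wedge G_Nq(\lambda)]\le2(1+n/G_N)\,\Phi_N/\rho_N .
\]
Given $x\in R_N$, the mean of $(1+L(x,T_N)/G_N)^2$ is at most $5$. Now sum over $x$ and apply \eqref{e:det}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:ann}]
By \eqref{e:W} and the independence of the $\pi_x$,
\[
\EE[W_N\mid Y]=\prod_x(1-\chi_x),\qquad \chi_x=\EE[1-w_x\mid Y].
\]
If $m=1$, this is at most $\exp\{-\Gamma^{\lambda_1/a_N}(I_1)\}$, so Lemma~\ref{l:lln} settles the case $\phi_1=\infty$.

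Let all $\phi_j$ be finite. The function $\sum_j(1-z_j)-(1-\prod_jz_j)$ on $[0,1]^m$ is non-negative and non-increasing in each variable. Apply this to $z_j=\hat\pi_x(\lambda_j/a_N)^{L(x,I_j)}$ and replace each $\lambda_j$ by $\Lambda$. After averaging over $\pi_x$ and summing over $x$,
\[
0\le\sum_j\Gamma^{\lambda_j/a_N}(I_j)-\sum_x\chi_x\le\sum_j\Gamma^{\Lambda/a_N}(I_j)-\Gamma^{\Lambda/a_N}\big([0,\fl{Nt_m})\big).
\]
By Lemma~\ref{l:lln} the right-hand side tends to $0$, and so $\sum_x\chi_x\to\sum_j(t_j-t_{j-1})\phi_j$ in probability. By \eqref{e:W} and \eqref{e:small}, $\sum_x\chi_x^2\to0$ in probability. The claim follows from $|\prod_x(1-\chi_x)-e^{-\sum_x\chi_x}|\le\sum_x\chi_x^2$.
\end{proof}

\section{Proofs of Theorems~\ref{t:clock} and~\ref{t:walk}}\label{s:quenched}

The deviations of quenched expectations at scale $2^k$ are governed by
\begin{equation}\label{e:omega}
\omega_k=\min_{0\le j\le k}\big(k-j+1/v_{2^j}\big)\in[1,k+1].
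\end{equation}
If $v_N\to0$, then $\omega_k\to\infty$. Also, for $\eps>0$,
\begin{equation}\label{e:sum}
\sum_ke^{-\eps\omega_k}\le\sum_j\sum_{k\ge j}e^{-\eps(k-j)}e^{-\eps/v_{2^j}}=\frac1{1-e^{-\eps}}\sum_je^{-\eps/v_{2^j}}.
\end{equation}
The next proposition is proved in Section~\ref{s:conc}.

\begin{proposition}\label{p:conc}
Let $N=2^k\ge2$, let $F$ be a measurable function of $Y$ with values in $[-1,1]$, and let $U=E^\pi[FW_N]$. If $\Phi(N,\Lambda/a_N)\le A$, then for all $\delta\in(0,1]$
\[
\PP\big[|U-\EE U|>\delta\big]\le2\exp\{-\delta^2\omega_k/C\},
\]
where $C$ depends only on $A$ and $t_m$.
\end{proposition}

We also need two facts about weak convergence. When Assumption~\ref{a:B} is not imposed, we set $Y_N=Z=0$ and ignore the statements about $X_N$. Fix a countable family $\mathcal F\ni1$ of $J_1$-continuous functions $D^d\to[-1,1]$ that separates finite Borel measures. In both lemmas, $Q$ is either $\PP$ or $P^\pi$ for a fixed $\pi$, $N$ runs through some sequence, and $V=V_{\alpha,c}$ is independent of $Z$.

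\begin{lemma}\label{l:joint}
Suppose that for all $f\in\mathcal F$, all $m$ and all rational $t_j,\lambda_j$,
\begin{equation}\label{e:lap}
E_Q[f(Y_N)W_N]\to E[f(Z)]\exp\Big\{-c\sum_j(t_j-t_{j-1})\lambda_j^\alpha\Big\}.
\end{equation}
Then $(Y_N,S_N)\Rightarrow(Z,V)$ under $Q$ in the $J_1\times M_1$-topology.
\end{lemma}

\begin{proof}
The law of $Y_N$ does not depend on $Q$, and the case $f=1$ shows that $S_N(t)$ is tight. So $(Y_N,(S_N(t))_{t\in\mathbb Q_+})$ is tight, and \eqref{e:lap} identifies its limit. By Skorohod's representation we may take this convergence to be almost sure. For non-decreasing functions, convergence at all non-negative rationals implies $M_1$-convergence \cite[Corollary~12.5.1]{W02}.
\end{proof}

\begin{lemma}\label{l:comp}
If $(Y_N,S_N)\Rightarrow(Z,V)$ under $Q$ in the $J_1\times M_1$-topology, then $X_N\Rightarrow Z\circ V^{-1}$ under $Q$ in the $J_1$-topology.
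\end{lemma}

\begin{proof}
Again we may assume almost sure convergence. We have $X_N=Y_N\circ\sigma_N$, where $\sigma_N(t)=\sigma(a_Nt)/N=S_N^{-1}(t)-1/N$. Since $V$ is strictly increasing and unbounded, $V^{-1}$ is continuous and $\sigma_N\to V^{-1}$ locally uniformly. Almost surely $Z$ and $V$ have no common jump time. So if $Z$ jumps at $V^{-1}(t)$, then $V^{-1}(s)<V^{-1}(t)$ for all $s<t$. It follows that, for every $t$, the left limit of $Z\circ V^{-1}$ at $t$ is $Z(V^{-1}(t)-)$.

By \cite[Proposition~3.6.5]{EK86}, $y_N\to y$ in $J_1$ if and only if the following holds whenever $u_N\to u$ and $u_N'\to u$:
\begin{itemize}
\item the distance from $y_N(u_N)$ to $\{y(u-),y(u)\}$ tends to $0$;
\item if $y_N(u_N)\to y(u)$ and $u_N'\ge u_N$, then $y_N(u_N')\to y(u)$;
\item if $y_N(u_N)\to y(u-)$ and $u_N'\le u_N$, then $y_N(u_N')\to y(u-)$.
\end{itemize}
Since $\sigma_N$ is non-decreasing and converges locally uniformly, these three properties pass from $(Y_N,Z)$ to $(Y_N\circ\sigma_N,Z\circ V^{-1})$.
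\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}(a) and (b)]
Assume (ii). By Lemma~\ref{l:rv} and Proposition~\ref{p:ann}, \eqref{e:lap} holds for $Q=\PP$. Lemmas~\ref{l:joint} and~\ref{l:comp} give the annealed convergence of $S_N$ and $X_N$. Together with Lemma~\ref{l:necessary}, this proves (a).

Assume in addition \eqref{e:Q}. The sequence $\Phi(N,\Lambda/a_N)$ is bounded, and there are only countably many conditions in \eqref{e:lap}. By Proposition~\ref{p:conc}, \eqref{e:sum} and the Borel--Cantelli lemma, for almost every $\pi$ they all hold for $Q=P^\pi$ along $N=2^k$. Fix such a $\pi$. Then $(Y_{2^k},S_{2^k})\Rightarrow(Z,V)$ under $P^\pi$.

For general $N$ write $N=u_N2^k$ with $u_N\in[1,2)$, so that
\[
Y_N(t)=\frac{b_{2^k}}{b_N}\,Y_{2^k}(u_Nt),\qquad S_N(t)=\frac{a_{2^k}}{a_N}\,S_{2^k}(u_Nt).
\]
Along any subsequence with $u_N\to u$, the two prefactors tend to $u^{-H}$ and $u^{-1/\alpha}$ by regular variation. Linear time changes act continuously in both topologies, so
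\[
(Y_N,S_N)\Rightarrow\big(u^{-H}Z(u\,\cdot),\,u^{-1/\alpha}V(u\,\cdot)\big)\overset{d}{=}(Z,V).
\]
Hence the whole sequence converges under $P^\pi$. This is (iii), and Lemma~\ref{l:comp} gives (v).

If we only know that $v_N\to0$, then $\omega_k\to\infty$. Every sequence of $N$'s then has a subsequence along which $\sum e^{-\eps\omega_k}<\infty$ for all $\eps>0$, where $k=\fl{\log_2N}$. The same argument applies along this subsequence.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:clock} and~\ref{t:walk}]
By Proposition~\ref{p:v}, $v_{2^k}\le Ck^{-1/2}$, so \eqref{e:Q} holds. Assumption~\ref{a:A} holds as well, by \cite{KS63} or by Lemma~\ref{l:res}. Theorem~\ref{t:general} shows that (i), (ii) and (iv) are equivalent and imply (iii) and (v). Integrating over $\pi$, we see that (iii) implies (i) and that (v) implies (iv). The index of $a_N$ is given by Lemma~\ref{l:rv}.
\end{proof}

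\section{Necessity of the series condition}\label{s:nec}

\begin{proof}[Proof of Theorem~\ref{t:general}(c)]
Up to a multiplicative constant, we can realize the environment as $\tau_x=\sum_{(x,u)\in\Pi}u$. Here $\Pi$ is a Poisson process on $\ZZ^d\times(0,\infty)$ whose intensity is counting measure times $u^{-1-\alpha}du$. Then $\EE e^{-\lambda\tau_0}=e^{-C_\alpha\lambda^\alpha}$. Set
\[
\beta_N=\rho_N^{1/\alpha},\qquad a_N=G_N\beta_N,\qquad L_x=L(x,T_N).
\]
By \eqref{e:Phi2},
\[
\Phi(N,\lambda/a_N)=\rho_N\,E\big[1-\exp\{-C_\alpha\lambda^\alpha(L_0/G_N)^\alpha/\rho_N\}\big].
\]
The variables $L_0/G_N$ are bounded in $L^2$ and converge in law to a positive variable. So the display converges to $c\lambda^\alpha$ for some $c>0$, and (ii) holds by Lemma~\ref{l:rv}.

Let $U_N=E^\pi[e^{-S(T_N)/a_N}]$. Since $T_N/N$ converges to a standard exponential variable, part (a) gives $\EE U_N\to z:=1/(1+c)$. Likewise, (iii) would give $U_N\to z$ a.s., and its version in probability would give $U_N\to z$ in probability.

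For $M\ge2$, define $U_N^M$ in the same way as $U_N$, but keeping only the points of $\Pi$ with $u\in[\beta_N/M,M\beta_N]$. Then $U_N\le U_N^M$. We claim that for every $\theta\in(0,1]$ there are $\delta>0$ and $M\ge2$ such that, for all large $N$,
\begin{equation}\label{e:lower}
\PP\big[U_N^M\le z-\delta\big]\ge\delta^2\exp\{-\theta^2/v_N\}.
\end{equation}

Let us first conclude from \eqref{e:lower}. If $v_N\not\to0$, it shows that $U_N$ does not converge to $z$ in probability. If the series in \eqref{e:Q} diverges for some $\eps$, take $\theta^2\le\eps$. Since $\beta_{2N}/\beta_N\to2^{1/\alpha}$, there is an integer $p$ such that the windows $[\beta_{2^k}/M,M\beta_{2^k}]$ are disjoint when $k$ runs through the large elements of one residue class modulo $p$. The corresponding variables $U_{2^k}^M$ are independent. For at least one class the probabilities in \eqref{e:lower} have infinite sum. By the second Borel--Cantelli lemma, a.s.\ $U_{2^k}\le z-\delta$ infinitely often, so (iii) fails.

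It remains to prove \eqref{e:lower}. We drop the index $N$ from $h,v,\rho,G,\beta$. For $B\subset(0,\infty)$ put
\[
\Theta(B)=\frac1\rho\sum_x\int_B(1-e^{-wL_x/G})\,w^{-1-\alpha}dw .
\]
Write $\Theta=\Theta((0,\infty))$ and $\Theta^M=\Theta([1/M,M])$. Campbell's formula and the substitution $u=\beta w$ give $\EE U_N=Ee^{-\Theta}$ and $\EE U_N^M=Ee^{-\Theta^M}$. As $E[1-e^{-wL_x/G}]\le h(x)(1\wedge w)$, we have
\begin{equation}\label{e:Theta}
E\,\Theta(B)\le\int_B(1\wedge w)\,w^{-1-\alpha}dw .
\end{equation}

We now add traps where the walk is likely to go. Let $\tilde\PP$ be the law under which the intensity of $\Pi$ is multiplied by $1+\theta h(x)/v$ on $\{x\}\times[\beta,2\beta]$, for every $x$. Let $c_1=\int_1^2w^{-1-\alpha}dw<1$. The added intensity is finite. By the formula for the density of one Poisson law with respect to another, and since $\sum_xh(x)^2=v\rho$,
\begin{equation}\label{e:cost}
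\EE\big[(d\tilde\PP/d\PP)^2\big]=\exp\Big\{\frac{c_1}\rho\sum_x\frac{\theta^2h(x)^2}{v^2}\Big\}\le e^{\theta^2/v}.
\end{equation}
Moreover $\tilde\EE U_N^M=Ee^{-\Theta^M-\theta\Xi}$, where
\[
\Xi=\frac1{v\rho}\sum_xh(x)\int_1^2(1-e^{-wL_x/G})\,w^{-1-\alpha}dw .
\]
By \eqref{e:kappa} and $G(1-e^{-1/G})\ge1/2$, we have $E[1-e^{-L_x/G}]\ge h(x)/4$. Hence $E\Xi\ge c_1/4$. The Markov property gives $P[L_x>0,L_y>0]\le h(x)h(y-x)+h(y)h(x-y)$, so by the Cauchy--Schwarz inequality
\[
E\Xi^2\le\frac2{(v\rho)^2}\sum_xh(x)^2\sum_yh(y)h(y-x)\le2 .
\]
The Paley--Zygmund inequality yields $P[\Xi\ge c_1/8]\ge c_2:=c_1^2/128$. By \eqref{e:Theta} there is $K=K(\alpha)$ with $P[\Theta>K]\le c_2/2$. Therefore
\[
E\big[e^{-\Theta}(1-e^{-\theta\Xi})\big]\ge\tfrac12c_2\,e^{-K}(1-e^{-\theta c_1/8})=:4\delta .
\]
Using \eqref{e:Theta} again, choose $M$ such that $E[\Theta-\Theta^M]\le\delta$ for all $N$. Then, for large $N$,
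\[
\tilde\EE U_N^M\le Ee^{-\Theta-\theta\Xi}+\delta\le\EE U_N-3\delta\le z-2\delta .
\]
Since $U_N^M\ge0$ and $z\le1$, Markov's inequality gives $\tilde\PP[U_N^M\le z-\delta]\ge\delta$. The Cauchy--Schwarz inequality and \eqref{e:cost} now yield \eqref{e:lower}.
\end{proof}

\begin{remark}\label{r:A}
The same environment shows that Assumption~\ref{a:A} is needed in part (a). Let $Y$ be arbitrary, and suppose that $S_N(t)\Rightarrow V_{\alpha',c}(t)$ under $\PP$ for all $t$, for some $a_N,\alpha',c$. With $\Gamma_n=\sum_xL(x,n)^\alpha$, this says that
\[
E\exp\{-C_\alpha\lambda^\alpha\Gamma_{\fl{Nt}}/a_N^\alpha\}\to e^{-ct\lambda^{\alpha'}}.
\]
The argument for \eqref{e:second} gives $E\Gamma_n^2\le3(E\Gamma_n)^2$. By the Paley--Zygmund inequality, the tight sequence $\Gamma_{\fl{Nt}}/a_N^\alpha$ is thus bounded in $L^2$. Its limit has finite positive mean, which forces $\alpha'=\alpha$ and $E\Gamma_{\fl{Nt}}/a_N^\alpha\to ct/C_\alpha$. So $E\Gamma_n$ is regularly varying with index $1$, and $E\Gamma_{T_N}/N=E[L(0,T_N)^\alpha]/G_N$ is slowly varying. If $G_N\to\infty$, the last ratio is asymptotic to a constant times $G_N^{\alpha-1}$. Hence $G_N$ is slowly varying, whether it is bounded or not.
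\end{remark}

\section{Concentration of quenched expectations}\label{s:conc}

In this section we prove Proposition~\ref{p:conc}. The influence of the site $x$ on $U$ is at most of order $h_N(x)$. The following lemma shows that, at a site sampled with probability $h_N(x)/\rho_N$, this influence has exponential tails on the scale $1/\omega_k$.

\begin{lemma}\label{l:level}
There is a universal constant $C$ such that for every skeleton and all $N=2^k$,
\[
\frac1{\rho_N}\sum_xh_N(x)^2\,e^{\omega_kh_N(x)/10}\le\frac C{\omega_k}.
\]
\end{lemma}

\begin{proof}
Write $h=h_N$ and $\omega=\omega_k$, and let $p(x)=h(x)/\rho_N=g_N(x)/N$, a probability measure. We claim that
\begin{equation}\label{e:tail}
p\{x:\omega h(x)>4n\}\le2^{1-n},\qquad n=0,1,2,\dots
\end{equation}
This is trivial for $n=0$, and for $n>\omega/2$ the set is empty. Let $1\le n\le\omega/2$, so that $n\le k$. For $k-n<j\le k$, definition \eqref{e:omega} gives $v_{2^j}\le2/\omega$. Summing the bound of Lemma~\ref{l:res} over these $j$,
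\[
g_N(x)-g_{2^{k-n}}(x)\le2nG_N/\omega\qquad\text{for all }x .
\]
If $\omega h(x)>4n$, the right-hand side is less than $g_N(x)/2$, and so $g_N(x)\le2g_{2^{k-n}}(x)$. Since $g_{2^{k-n}}$ has total mass $N2^{-n}$, this proves \eqref{e:tail}. Finally,
\[
\sum_xp(x)\,\omega h(x)\,e^{\omega h(x)/10}\le\sum_{n\ge0}2^{1-n}\,4(n+1)\,e^{2(n+1)/5},
\]
which is finite because $e^{2/5}<2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:conc}]
Let $C_0=4^{t_m}$ and $\kappa_x=\kappa_N(1-\hat\pi_x(\Lambda/a_N))\in[0,1]$. By \eqref{e:Phi2}, $\bar\kappa:=\EE\kappa_x\le A/\rho_N$. By \eqref{e:W}, \eqref{e:det} and \eqref{e:kappa}, for fixed $\pi$,
\[
U=E\Big[F\prod_xw_x\Big],\qquad E[1-w_x]\le C_0h_N(x)\kappa_x .
\]
Replace $\pi_x$ by another measure, and denote the new values of $w_x$ and $\kappa_x$ by $w_x'$ and $\kappa_x'$. Then $U$ changes by at most $E|w_x-w_x'|\le C_0h_N(x)(\kappa_x+\kappa_x')$.

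Enumerate $\ZZ^d$ as $x_1,x_2,\dots$. Let $\mathcal G_i=\sigma(\pi_{x_1},\dots,\pi_{x_i})$ and $D_i=\EE[U\mid\mathcal G_i]-\EE[U\mid\mathcal G_{i-1}]$. Resampling $\pi_{x_i}$ shows that
\[
|D_i|\le C_0h_N(x_i)(\kappa_{x_i}+\bar\kappa).
\]
Here $\kappa_{x_i}$ is independent of $\mathcal G_{i-1}$, and $\EE(\kappa_{x_i}+\bar\kappa)^2\le4\bar\kappa$. From $e^u\le1+u+u^2e^{|u|}$ we get, for real $\theta$,
\[
\EE[e^{\theta D_i}\mid\mathcal G_{i-1}]\le\exp\Big\{4C_0^2\,\theta^2\,\bar\kappa\,h_N(x_i)^2\,e^{2C_0|\theta|h_N(x_i)}\Big\}.
\]
The martingale $\sum_{i\le n}D_i$ is bounded and converges to $U-\EE U$. Hence Lemma~\ref{l:level} gives
\[
\EE\,e^{\theta(U-\EE U)}\le e^{C_1\theta^2/\omega_k}\qquad\text{for }|\theta|\le\omega_k/(20C_0),
\]
with $C_1=C_1(A,t_m)$, which we may take larger than $10C_0$. The exponential Chebyshev inequality with $\theta=\pm\delta\omega_k/(2C_1)$ proves the proposition with $C=4C_1$.
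\end{proof}

\appendix
\section{Estimates on the Green function}\label{s:app}

Let $\varphi$ be the characteristic function of $\nu$, and put $\psi=1-\varphi$ and $s=1-1/N$. The Fourier transform of $g_N$ is $(1-s\varphi)^{-1}=(N^{-1}+s\psi)^{-1}$. Since $\Re\psi\ge0$,
\begin{equation}\label{e:mod}
|N^{-1}+s\psi|\ge\max\big\{N^{-1},\ (N^{-1}+s|\psi|)/\sqrt2\big\}.
\end{equation}

\begin{lemma}\label{l:res}
For every skeleton, all $N\ge2$ and all $x$,
\[
0\le g_N(x)-g_{N/2}(x)\le v_NG_N .
\]
In particular, $v_N\to0$ implies Assumption~\ref{a:A}.
\end{lemma}

\begin{proof}
Comparing Fourier transforms gives the resolvent identity $g_N-g_{N/2}=N^{-1}\nu*g_N*g_{N/2}$. The right-hand side is non-negative and at most $N^{-1}\|g_N\|_2\|g_{N/2}\|_2\le N^{-1}\|g_N\|_2^2=v_NG_N$. If $v_N\to0$, taking $x=0$ shows that $G_{N/2}/G_N\to1$. As $G_N$ is monotone, it is then slowly varying.
\end{proof}

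\begin{proof}[Proof of Proposition~\ref{p:v}]
After a group isomorphism we may assume that the support of $\nu$ generates $\ZZ^d$. Then $\Re\psi(\theta)\ge|\theta|^2/C$ on $[-\pi,\pi]^d$ \cite[P7.5]{S76}. Let $K(\theta)=|N^{-1}+s\psi(\theta)|^{-2}$. Integrating over $[-\pi,\pi]^d$, and using $s\ge1/2$,
\begin{equation}\label{e:fourier}
\|g_N\|_2^2=\int K\,\frac{d\theta}{(2\pi)^d},\qquad
G_N=\int(N^{-1}+s\Re\psi)K\,\frac{d\theta}{(2\pi)^d}\ge\frac1C\int|\theta|^2K\,d\theta .
\end{equation}

We next compare $K$ on different scales. For $|z|=1$ and an integer $M\ge1$,
\[
|1-z^M-M(1-z)|=\Big|(1-z)\sum_{j<M}(z^j-1)\Big|\le\tfrac12M(M-1)|1-z|^2=M(M-1)\Re(1-z).
\]
Taking $z=e^{i\theta\cdot Y(1)}$ and averaging, we find $|\psi(M\theta)|\le M^2|\psi(\theta)|$. By \eqref{e:mod} it follows that
\[
K(M\theta)\ge\frac{K(\theta)}{2M^4}.
\]
For $j\ge0$ let $J_j$ be the integral of $K$ over the shell $\{\pi2^{-j-1}<|\theta|_\infty\le\pi2^{-j}\}$. For $i\le j$, dilation by $M=2^{j-i}$ maps the $j$-th shell onto the $i$-th. Therefore $J_i\ge\frac12M^{d-4}J_j$, and since $d\ge2$,
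\[
4^{-i}J_i\ge\tfrac12\,4^{-j}J_j,\qquad 0\le i\le j .
\]
Inserting this into \eqref{e:fourier} gives
\[
(j+1)\,4^{-j}J_j\le2\sum_{i\le j}4^{-i}J_i\le CG_N .
\]

We use this bound for $j\le l$. The remaining shells have total volume at most $C4^{-l}$, and there we use $K\le N^2$. Since $G_N\ge1$,
\[
v_N=\frac{\|g_N\|_2^2}{NG_N}\le C\Big(\frac{4^l}{N(l+1)}+\frac N{4^l}\Big).
\]
Choosing $l$ with $4^l\le N\sqrt{\log N}<4^{l+1}$ completes the proof.
\end{proof}

\begin{example}\label{x:loglog}
Let $d=1$ and $\gamma>0$. Let the step $\xi$ take values in $\{1,2,\dots\}$, with $\nu(1)>0$ and
\[
P[\xi>x]\sim\frac{\gamma(\log\log x)^{\gamma-1}}{x\log x}.
\]
Then $G_N=1$, so Assumption~\ref{a:A} holds. With $R=1/|\theta|\to\infty$, Karamata's theorem gives
\[
\psi(\theta)=-i\theta\,E[\xi;\xi\le R]+O\big(\theta^2E[\xi^2;\xi\le R]+P[\xi>R]\big)\sim-i\theta(\log\log R)^\gamma .
\]
Away from $0$, $|\psi|$ is bounded below on $[-\pi,\pi]$. By \eqref{e:mod} and Plancherel's formula,
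\[
v_N\asymp\frac1N\int_{-\pi}^\pi\frac{d\theta}{(N^{-1}+|\psi(\theta)|)^2}\asymp(\log\log N)^{-\gamma}.
\]
So $v_N\to0$ for every $\gamma>0$, whereas \eqref{e:Q} holds if and only if $\gamma>1$. For $\gamma\le1$, the clock in the environment of Theorem~\ref{t:general}(c) has a quenched limit in probability, but not almost surely.
\end{example}

\end{document}
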